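\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[Hurwitz zeta values at algebraic points]{A linear independence estimate for $p$-adic Hurwitz zeta values at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a bounded-height form of the Ball--Rivoal theorem for the $p$-adic Hurwitz zeta function at an algebraic parameter $x$ with $|x|_p>1$, which may be irrational. Among $1$ and the values of weight at most $s$, there are at least $c\sqrt{s/\log(s\log H)}$ numbers satisfying no linear relation of height at most $H$ over a given number field. This is non-trivial for $H$ up to a double exponential in $s$. The same holds for the classical Hurwitz zeta function. We have not been able to remove the dependence on $H$, so the result falls short of proving irrationality.
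\end{abstract}

\maketitle

\section{Introduction}

Ball and Rivoal \cite{BR,Riv} showed that the odd zeta values span an infinite-dimensional space over $\QQ$. Their logarithmic lower bound for the dimension was improved by Fischler, who replaced their explicit rational function by one obtained from Siegel's lemma.

\begin{thm*}[Fischler, \cite{Fis}]
For all sufficiently large odd integers $s$,
\[
\dim_\QQ\bigl(\QQ+\zeta(3)\QQ+\zeta(5)\QQ+\dots+\zeta(s)\QQ\bigr)\geq 0.21\sqrt{s/\log s}.
\]
\end{thm*}

Now let $p$ be a prime and $K\subseteq\Cp$ a number field. The arithmetic of $p$-adic Hurwitz zeta values was studied by Beukers \cite{Beu} and Bel \cite{Bel}, following work of Calegari \cite{Cal}. Sprang obtained an analogue of the Ball--Rivoal theorem for $p$-adic $L$-values, together with the following statement.

\begin{thm*}[Sprang, \cite{Spr}]
Let $x\in\QQ$ with $|x|_p>1$ and let $\epsilon>0$. For all sufficiently large $s$,
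\[
\dim_K\bigl(K+\zeta_p(2,x)K+\dots+\zeta_p(s,x)K\bigr)\geq\frac{(1-\epsilon)\log s}{2[K:\QQ](1+\log2)}.
\]
\end{thm*}

For later progress, see \cite{LS,KP}. Much more has been announced very recently. According to \cite[\S1]{Asa}, Davidson has announced the algebraic independence of the $p$-adic odd zeta values, building on OpenAI's theory of arithmetic tensor geometry. We have not seen these proofs and make no use of them.

As far as we know, all existing linear independence theorems for $p$-adic Hurwitz zeta values require the parameter $x$ to be \emph{rational}. If $x$ is algebraic and irrational, the Hurwitz zeta values are not expected to be periods. The classical constructions also break down, because the common denominator of $\binom{x}{1},\dots,\binom{x}{n}$ then grows like a power of $n!$. In this paper we show that a Ball--Rivoal theorem nevertheless holds for relations in a very long range of heights.

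For $x\in\Cp$ with $|x|_p>1$ and an integer $k\geq2$, we use the Volkenborn integral to define
\[
\zeta_p^*(k,x):=\frac1{k-1}\int_{\Zp}(x+t)^{1-k}\dd t .
\]
This is $\omega(x)^{1-k}\zeta_p(k,x)$ whenever the latter is defined as in \cite[\S3]{Spr}, where $\omega$ is the Teichm\"uller character. For $\alpha\in K$, let $\|\alpha\|$ be the largest absolute value of a complex conjugate of $\alpha$. Our main result is the following.

\begin{thm}\label{thm_main}
Let $x\in K$ with $|x|_p>1$. Put $\xi_1:=1$ and $\xi_k:=\zeta_p^*(k,x)$ for $k\geq2$. There are constants $c,C>0$, depending only on $p$, $x$ and $K$, with the following property. For every integer $s\geq2$ and every real number $H\geq3$, there is a set $J\subseteq\{1,\dots,s\}$ with
\[
|J|\geq c\sqrt{\frac{s}{\log(s\log H)}}
\]
such that
\[
\Bigl|\sum_{k\in J}\alpha_k\xi_k\Bigr|_p\geq H^{-Cs^2}
\]
for all $\alpha_k\in\Ocal_K$, not all zero, with $\|\alpha_k\|\leq H$.
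\end{thm}

Let us say that an element of $K$ has \emph{size} at most $H$ if it is a quotient $\beta/\gamma$ with $\beta,\gamma\in\Ocal_K$ and $\|\beta\|,\|\gamma\|\leq H$.

\begin{cor}\label{cor_main}
Let $x\in K$ with $|x|_p>1$. There is a constant $c'>0$ such that, for $0<\epsilon<1$ and all sufficiently large $s$, the following holds for the numbers $\zeta_p^*(2,x),\dots,\zeta_p^*(s,x)$.
\begin{enumerate}
\item[(a)] At least one of them is not an element of $K$ of size at most $\exp(\exp(c's))$.
\item[(b)] At least $c's^{\epsilon/2}$ of them are not elements of $K$ of size at most $\exp(\exp(s^{1-\epsilon}))$.
\end{enumerate}
\end{cor}

The same linear forms also apply to series such as $\sum_{m\geq0}(m+\sqrt2)^{-k}$.

\begin{thm}\label{thm_classical}
Let $K\subseteq\CC$ be a number field and $x\in K$ with $\operatorname{Re}x>0$. Then Theorem~\ref{thm_main} and Corollary~\ref{cor_main} hold with $\zeta_p^*(k,x)$ replaced by $\zeta(k,x)=\sum_{m\geq0}(m+x)^{-k}$, and with $|\cdot|_p$ replaced by the usual absolute value.
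\end{thm}

We stress what is \emph{not} proved. One expects the $\xi_k$ to be linearly independent, apart from the relations forced by the functional equations. Our results do not exclude that all of them lie in $K$ and have enormous size. For rational $x$ they do not contain Sprang's theorem. Their interest lies in the case of irrational $x$.

Let us describe the strategy and its sources. We follow Sprang in producing linear forms by Volkenborn integration of rational functions. From Fischler we take the main ideas of the construction: the rational function $R$ is found by the box principle, its derivatives are used to obtain many more linear forms, and a Shidlovsky-type lemma guarantees that enough of these forms are independent. We conclude with a determinant argument going back to Siegel.

The difference lies in the role of the degree $n$ of the construction. For irrational $x$, the coefficients of the linear forms have size $n^{O(n)}$, so one cannot let $n$ tend to infinity for fixed $s$. Instead we make every estimate uniform in $s$ and $n$, and we allow $R$ to have coefficients as large as $n^n$. The linear forms then have absolute value about $\exp(-cn\sqrt{s\log n})$. This is small enough as long as $\log n$ is a small multiple of $s$. Since it suffices to take $n$ of order $s\log H$, we arrive at a doubly exponential range for $H$.

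In Section~\ref{sec_volk} we collect what we need about Volkenborn integrals. Section~\ref{sec_forms} introduces the linear forms. Their coefficients are estimated in Section~\ref{sec_arith} and their $p$-adic values in Section~\ref{sec_small}. Theorem~\ref{thm_main} is proved in Section~\ref{sec_main} and Theorem~\ref{thm_classical} in Section~\ref{sec_classical}. Both proofs rely on a rank estimate, which is established in Section~\ref{sec_rank}.

\section{Volkenborn integration}\label{sec_volk}

Let $\Cp\langle t\rangle$ be the algebra of power series $f=\sum_mf_mt^m$ with $|f_m|_p\to0$. It is complete for the multiplicative Gauss norm $|f|_G:=\max_m|f_m|_p$. For $f\in\Cp\langle t\rangle$, the Volkenborn integral
\[
\int_{\Zp}f(t)\dd t:=\lim_{r\to\infty}p^{-r}\sum_{0\leq m<p^r}f(m)
\]
exists and equals $\sum_mf_mB_m$, where the $B_m$ are the Bernoulli numbers. The following facts are standard; see \cite[\S55]{Sch} and \cite[Ch.~5]{Rob}.

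\begin{prop}\label{prop_volk}
Let $f\in\Cp\langle t\rangle$ and let $j,k\geq0$ be integers. Then
\begin{enumerate}
\item[(a)] $\bigl|\int_{\Zp}f(t)\dd t\bigr|_p\leq p\,|f|_G$,
\item[(b)] $\int_{\Zp}f(t+j)\dd t=\int_{\Zp}f(t)\dd t+\sum_{m=0}^{j-1}f'(m)$,
\item[(c)] $\int_{\Zp}(t+x)^k\dd t=B_k(x)$, the $k$-th Bernoulli polynomial,
\item[(d)] $\int_{\Zp}\binom tk\dd t=(-1)^k/(k+1)$.
\end{enumerate}
\end{prop}

If $|x|_p>1$, then $(t+x)^{-1}$ belongs to $\Cp\langle t\rangle$ and has Gauss norm $|x|_p^{-1}$.

\section{Linear forms in $p$-adic Hurwitz zeta values}\label{sec_forms}

The following notation stays in force for the rest of the paper.

\begin{notation}\label{notation}
Let $d:=[K:\QQ]$ and let $D$ be a positive integer with $Dx\in\Ocal_K$. Given $s\geq2$ and $H\geq3$, put $a:=\lfloor s/2\rfloor$, and let $n$ be the least multiple of $4$ with
\begin{equation}\label{eq_n}
n\geq10(\|x\|+1)\,s\log H.
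\end{equation}
The positive constants $c_1,C_0,C_1,\dots$ may depend on $p$, $x$ and $K$, but never on $s$ or $H$. With $[t]_k:=t(t-1)\cdots(t-k+1)$, we set
\[
P_k(t):=[t]_n[t]_k\qquad(n\leq k<3n).
\]
Each $P_k$ has degree less than $4n$ and vanishes at least to order two at $0,1,\dots,n-1$. For $i,q\geq0$, let
\[
e_{i,q}(t):=\frac1{q!}\frac{\mathrm{d}^q}{\mathrm{d}t^q}(t+x)^{-i}=\binom{-i}{q}(t+x)^{-i-q}.
\]
Finally, we consider rational functions
\begin{equation}\label{eq_R}
R(t):=\sum_{i=1}^a\ \sum_{0\leq j<n/4}\frac{r_{i,j}}{(t+x-j)^i}.
\end{equation}
We call $R$ \emph{admissible} if the $r_{i,j}$ are integers, not all zero, with $|r_{i,j}|\leq n^n$. There are $N:=an/4\geq sn/12$ coefficients $r_{i,j}$.
\end{notation}

Let $X_1,\dots,X_s$ be indeterminates. The space $\mathcal E:=(t+x)^{1-s}K[t]$ has the basis $(t+x)^m$, $m\geq1-s$. We define a $K$-linear map $I_X\colon\mathcal E\to KX_1+\dots+KX_s$ by
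\[
I_X\bigl((t+x)^m\bigr):=B_m(x)X_1\quad(m\geq0),\qquad
I_X\bigl((t+x)^{-i}\bigr):=iX_{i+1}\quad(1\leq i<s).
\]
Its specialization $I_\xi$ at $\xi=(\xi_1,\dots,\xi_s)$ is the Volkenborn integral. For $0\leq q<a$ and $n\leq k<3n$, we put
\begin{equation}\label{eq_Lambda}
\Lambda_{q,k}(X):=D^{4n}(4n)!\sum_{i,j}r_{i,j}\,I_X\bigl(P_k(t+j)\,e_{i,q}(t)\bigr).
\end{equation}
This is well defined, since $i+q\leq2a-1<s$.

\begin{prop}\label{prop_integral}
We have
\[
\Lambda_{q,k}(\xi)=D^{4n}(4n)!\int_{\Zp}P_k(t)\frac{R^{(q)}(t)}{q!}\dd t.
\]
\end{prop}

\begin{proof}
The derivative of $P_k(t)e_{i,q}(t-j)$ vanishes at $0,\dots,j-1$. By Proposition~\ref{prop_volk}(b), this function has the same integral as its translate $P_k(t+j)e_{i,q}(t)$. Multiply by $r_{i,j}$ and sum over $i$ and $j$.
\end{proof}

The next statement takes the place of a non-vanishing result for $\Lambda_{q,k}(\xi)$. It is purely algebraic, and we postpone its proof to Section~\ref{sec_rank}.

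\begin{prop}[Rank estimate]\label{prop_rank}
If $R$ is admissible, then $X_1$ is a $K$-linear combination of the forms $\Lambda_{q,k}$ with $0\leq q<a$ and $n\leq k<3n$.
\end{prop}

\section{Arithmetic properties and size of the coefficients}\label{sec_arith}

Crude estimates suffice here, provided that they are uniform in $s$.

\begin{prop}\label{prop_coeff}
If $R$ is admissible, then every coefficient $\lambda$ of $\Lambda_{q,k}$ lies in $\Ocal_K$ and satisfies $\|\lambda\|\leq n^{C_1n}$.
\end{prop}

\begin{proof}
Write $P_k(t+j)=\sum_m\pi_m(t+x)^m$. Then
\begin{multline*}
I_X\bigl(P_k(t+j)e_{i,q}\bigr)=\binom{-i}{q}\Bigl(\sum_{m\geq i+q}\pi_mB_{m-i-q}(x)X_1\\
+\sum_{m<i+q}(i+q-m)\pi_mX_{i+q-m+1}\Bigr).
\end{multline*}
Each $\pi_m$ is an integer polynomial in $x$ of degree at most $4n-m$. By the von Staudt--Clausen theorem, $(4n)!B_l(x)$ is an integer polynomial in $x$ of degree $l$ for every $l<4n$. Hence the factor $D^{4n}(4n)!$ clears all denominators.

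The polynomial $P_k(t+j)$ is a product of fewer than $4n$ factors $(t+x)+(\nu-x)$ with integers $|\nu|\leq3n$. Therefore
\[
\sum_m\|\pi_m\|\leq(3n+1+\|x\|)^{4n}\leq(4n)^{4n}.
\]
From $|B_l|\leq l!$ we obtain $\|B_l(x)\|\leq l!\,(1+\|x\|)^l\leq(4n)^{8n}$ for $l<4n$. Moreover $i+q\leq s\leq n$ and $\bigl|\binom{-i}{q}\bigr|\leq2^n$. The sum in \eqref{eq_Lambda} has at most $n^2$ terms, so
\[
\|\lambda\|\leq D^{4n}(4n)!\cdot n^2\cdot n^n\cdot2^n\cdot(4n)^{12n}\leq n^{C_1n}.\qedhere
\]
\end{proof}

\section{$p$-adic smallness of the linear forms}\label{sec_small}

We now choose $R$. Expanding \eqref{eq_R} in powers of $(t+x)^{-1}$ gives
\begin{equation}\label{eq_gamma}
R(t)=\sum_{m\geq1}\frac{\gamma_m}{(t+x)^m},\qquad
\gamma_m=\sum_{i\leq\min(a,m)}\ \sum_{0\leq j<n/4}r_{i,j}\binom{m-1}{i-1}j^{m-i},
\end{equation}
with the convention $0^0=1$. The $\gamma_m$ are linear forms in the $r_{i,j}$ whose coefficients are rational integers independent of $x$. Since $|x|_p>1$, the series converges in $\Cp\langle t\rangle$.

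\begin{prop}\label{prop_small}
Let $\sigma:=\log|x|_p$, $c_1:=\sqrt{\sigma/24}$ and $Y:=c_1n\sqrt{s\log n}$. If $Y\geq\log p$, then there is an admissible $R$ such that
\[
|\Lambda_{q,k}(\xi)|_p\leq p\,e^{-Y}\qquad(0\leq q<a,\ n\leq k<3n).
\]
\end{prop}

\begin{proof}
Let $p^\nu$ be the least power of $p$ which is at least $e^Y$. Then $p^\nu\leq e^{2Y}$. Consider the residues modulo $p^\nu$ of the $\gamma_m$ with $1\leq m\leq Y/\sigma$. The number of possible tuples of residues is at most
\[
e^{2Y^2/\sigma}=n^{sn^2/12}<(n^n+1)^N.
\]
Thus two distinct vectors in $\{0,\dots,n^n\}^N$ give the same tuple. Their difference defines an admissible $R$ with $|\gamma_m|_p\leq e^{-Y}$ for $m\leq Y/\sigma$. For $m>Y/\sigma$ we have $|x|_p^{-m}\leq e^{-Y}$. It follows that
\[
\frac{R^{(q)}(t)}{q!}=\sum_{m\geq1}\gamma_m\binom{-m}{q}(t+x)^{-m-q}
\]
has Gauss norm at most $e^{-Y}$. Since $|P_k|_G\leq1$, the claim follows from Proposition~\ref{prop_integral} and Proposition~\ref{prop_volk}(a).
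\end{proof}

\section{Proof of the main result}\label{sec_main}

In this section we write $|\cdot|$ for $|\cdot|_p$. The norm of a non-zero $\alpha\in\Ocal_K$ is a non-zero rational integer, which gives Liouville's inequality
\begin{equation}\label{eq_Liouville}
\|\alpha\|^{-d}\leq|\alpha|\leq\|\alpha\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By \eqref{eq_n}, we have $n\leq C_2s\log H$ and $\log n\leq C_2\log(s\log H)$. Let $C_0\geq1$ be a sufficiently large constant. If $s<C_0\log n$, then $J=\{1\}$ has the required properties by \eqref{eq_Liouville}, provided that $c\leq(C_0C_2)^{-1/2}$ and $C\geq d$.

Assume from now on that $s\geq C_0\log n$, and let $Y=c_1n\sqrt{s\log n}$. Proposition~\ref{prop_small} provides an admissible $R$ with
\begin{equation}\label{eq_small}
|\Lambda_{q,k}(\xi)|\leq n^{C_3n}e^{-Y}\qquad(0\leq q<a,\ n\leq k<3n).
\end{equation}

Call a linear form $A=\sum_{k=1}^s\alpha_kX_k$ a \emph{near-relation} if $\alpha_k\in\Ocal_K$ and $\|\alpha_k\|\leq H$ for all $k$, and $|A(\xi)|\leq e^{-Y}$. Let $W$ be the $K$-span of the near-relations and put $\rho:=s-\dim W$. We can choose a set $J$ of $\rho$ indices such that the $X_k$, $k\in J$, span a complement of $W$. Then no non-zero form supported on $J$ is a near-relation. Since
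\[
Y\leq c_1ns\leq c_1C_2s^2\log H,
\]
the lower bound of the theorem holds for this $J$ as soon as $C\geq c_1C_2$. It remains to bound $\rho$ from below.

Choose a basis of $W$ consisting of near-relations. By adding at most $\rho$ of the forms $\Lambda_{q,k}$, extend it to a basis $A_1,\dots,A_u$ of the space spanned by $W$ and all $\Lambda_{q,k}$. Let $\Delta$ be a non-zero $u\times u$ minor of the coefficient matrix of $A_1,\dots,A_u$. By Proposition~\ref{prop_rank}, $X_1$ is a linear combination of the $A_l$. Cramer's rule gives
\[
\Delta X_1=\Delta_1A_1+\dots+\Delta_uA_u,
\]
where $\Delta_l$ is the minor obtained from $\Delta$ on replacing $A_l$ by $X_1$. By Proposition~\ref{prop_coeff}, the numbers $\Delta$ and $\Delta_l$ lie in $\Ocal_K$, and all their conjugates are bounded by
\[
s!\,H^sn^{C_1\rho n}\leq E:=n^{(C_1\rho+2)n}.
\]
Now evaluate at $\xi$ and recall that $\xi_1=1$. By \eqref{eq_Liouville} and \eqref{eq_small},
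\[
E^{-d}\leq|\Delta|\leq s\,E\,n^{C_3n}e^{-Y}.
\]
Taking logarithms, we obtain $Y\leq C_4(\rho+1)\,n\log n$, that is,
\[
\rho+1\geq\frac{c_1}{C_4}\sqrt{\frac s{\log n}}.
\]
The constant $C_4$ does not depend on $C_0$. For $C_0$ large, the right-hand side is therefore at least $2$, and so $\rho$ is at least half of it. Since $\log n\leq C_2\log(s\log H)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Let $\beta/\gamma$ and $\beta'/\gamma'$ be elements of $K$ of size at most $\sqrt H$, written as in the definition. Either the first one is zero, or
\[
\gamma\beta'\cdot\frac\beta\gamma-\gamma'\beta\cdot\frac{\beta'}{\gamma'}=0
\]
is a non-trivial relation with coefficients bounded by $H$. Hence at most one of the $\xi_k$, $k\in J$, is an element of $K$ of size at most $\sqrt H$. At least $|J|-1$ of them are not, and these have $k\geq2$. For (a), take $\sqrt H=\exp(\exp(c's))$ with $c'$ so small that $|J|\geq2$ for large $s$. For (b), take $\sqrt H=\exp(\exp(s^{1-\epsilon}))$.
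\end{proof}

\section{The proof for classical Hurwitz zeta values}\label{sec_classical}

Let $K\subseteq\CC$ and $\operatorname{Re}x>0$, and put $\xi_1=1$ and $\xi_k=\zeta(k,x)$ for $k\geq2$. The definition \eqref{eq_Lambda} and Propositions~\ref{prop_rank} and~\ref{prop_coeff} do not involve $p$, and \eqref{eq_Liouville} holds for the usual absolute value. The arguments of Section~\ref{sec_main} therefore prove Theorem~\ref{thm_classical} once we have the following substitute for Proposition~\ref{prop_small}.

\begin{prop}
Let $c_1:=1/12$ and $Y:=c_1n\sqrt{s\log n}$. If $s\geq144\log n$, then there is an admissible $R$ satisfying \eqref{eq_small}.
\end{prop}

\begin{proof}
We first replace the Volkenborn integral by a Barnes integral. Fix $0<\eta<\min(1,\operatorname{Re}x)$, and for $f\in\mathcal E$ put
\[
\mathcal I(f):=\frac1{2\pi\ii}\int_{-\eta-\ii\infty}^{-\eta+\ii\infty}f(t)\Bigl(\frac\pi{\sin\pi t}\Bigr)^2\dd t.
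\]
The integrand has residue $f'(m)$ at each integer $m\geq0$. Moving the line of integration to the right, we find $\mathcal I((t+x)^{-i})=i\,\zeta(i+1,x)$ for $i\geq1$. For polynomials $f$, we find $\mathcal I(f(t+1)-f(t))=f'(0)$. This determines $\mathcal I$ on all polynomials. Taking $f(t)=B_{m+1}(t+x)/(m+1)$ gives $\mathcal I((t+x)^m)=B_m(x)$. Hence $\mathcal I=I_\xi$.

In the integral $\mathcal I(P_k(t+j)e_{i,q}(t))$, substitute $t-j$ for $t$, and then move the line from $\operatorname{Re}t=j-\eta$ to $\operatorname{Re}t=n-\frac12$. No residues occur, because of the double zeros of $P_k$. Summing over $i$ and $j$ yields
\begin{equation}\label{eq_Barnes}
\Lambda_{q,k}(\xi)=\frac{D^{4n}(4n)!}{2\pi\ii}\int_{\operatorname{Re}t=n-\frac12}P_k(t)\frac{R^{(q)}(t)}{q!}\Bigl(\frac\pi{\sin\pi t}\Bigr)^2\dd t.
\end{equation}

Next we choose $R$. The hypothesis on $s$ says that $n^n\leq e^Y$. Put $\delta_m:=(n/4)^{-m}\gamma_m$, with $\gamma_m$ as in \eqref{eq_gamma}. Since $\sum_i\binom{m-1}{i-1}j^{m-i}\leq(j+1)^{m-1}$, we have $|\delta_m|\leq\max|r_{i,j}|$. For $(r_{i,j})\in\{0,\dots,n^n\}^N$, each $\delta_m$ lies in $[0,e^Y]$. Cover this interval by at most $e^{3Y}$ intervals of length $e^{-Y}$. The tuple $(\delta_m)_{1\leq m\leq4Y}$ then lies in one of at most
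\[
e^{12Y^2}=n^{sn^2/12}<(n^n+1)^N
\]
boxes. Thus there is an admissible $R$ with $|\delta_m|\leq e^{-Y}$ for $m\leq4Y$, and $|\delta_m|\leq e^Y$ for all $m$. For $|t+x|\geq n/2$, it satisfies
\[
|R(t)|\leq\sum_{m\geq1}|\delta_m|2^{-m}\leq e^{-Y}+e^Y2^{1-4Y}\leq3e^{-Y}.
\]

Let $t=n-\frac12+\ii y$. Cauchy's inequality on the circle of radius $1$ around $t$ gives $|R^{(q)}(t)/q!|\leq3e^{-Y}$. Moreover $|P_k(t)|\leq(3n+|y|)^{4n}$ and $|\sin\pi t|^{-2}\leq4e^{-|y|}$. As
\[
\int_0^\infty(3n+y)^{4n}e^{-y}\dd y\leq e^{3n}(4n)!,
\]
the estimate \eqref{eq_small} follows from \eqref{eq_Barnes}.
\end{proof}

\section{Proof of the rank estimate}\label{sec_rank}

We need a Shidlovsky-type lemma whose dependence on the size of the differential system is explicit. For Fuchsian systems it follows from the classical Wronskian argument behind Fuchs' relation; compare \cite{BB}.

\begin{lem}\label{lem_Fuchs}
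Let $M_0$ and $M_1$ be complex $m\times m$ matrices. Assume that $M_1$ is nilpotent, and that the eigenvalues of $M_0$ and of $M_0+M_1$ have absolute value at most $\kappa$. Let $\Pi(z)$ be a row vector of polynomials of degree at most $n$. Let $V$ be the space of functions $\Pi U$, where $U$ runs through the solutions of
\[
U'=\Bigl(\frac{M_0}z+\frac{M_1}{z-1}\Bigr)U
\]
on the disc $|z-\frac32|<\frac12$. Suppose that $V$ contains $b\geq1$ linearly independent functions which extend holomorphically to $z=1$ and vanish there to order at least $\Omega$. Then
\[
b\,\Omega\leq m(n+2\kappa)+\binom m2.
\]
\end{lem}

\begin{proof}
Extend the $b$ functions to a basis of $V$, with $r\leq m$ elements, and let $w\neq0$ be its Wronskian. At each of $0$, $1$ and $\infty$, a solution $U$ is a finite sum of terms $\tau^\lambda(\log\tau)^lh(\tau)$. Here $\tau$ is the local parameter, $\lambda$ is an eigenvalue of the residue matrix, and $h$ is holomorphic.

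The space $V$ is stable under analytic continuation along loops in $\CC\setminus\{0,1\}$, so such a continuation multiplies $w$ by a constant. Together with the local description, this shows that
\[
w=z^\alpha(z-1)^\beta Q(z)
\]
with $\alpha,\beta\in\CC$ and a polynomial $Q$ satisfying $Q(0)Q(1)\neq0$. Estimating the entries of the Wronskian in sectors at $0$, $1$ and $\infty$ gives, respectively,
\begin{gather*}
\operatorname{Re}\alpha\geq-r\kappa-\binom r2,\qquad
\operatorname{Re}\beta\geq b\,\Omega-\binom r2,\\
\operatorname{Re}\alpha+\operatorname{Re}\beta+\deg Q\leq r(n+\kappa)-\binom r2.
\end{gather*}
Hence $b\,\Omega\leq r(n+2\kappa)+\binom r2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_rank}]
Suppose that $X_1$ is not in the span of the $\Lambda_{q,k}$. Then these forms have a common zero $\mu\in K^s$ with $\mu_1=1$. We embed $K$ into $\CC$ and derive a contradiction in three steps. Write $\theta:=z\frac{\mathrm d}{\mathrm dz}$, and let $\ell:=\log z$ be the principal branch.

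\smallskip
\emph{Step 1: power series vanishing to high order.} For $f\in\mathcal E$, put
\[
\widehat f(z):=\sum_{k\geq0}I_\mu\Bigl(\binom tkf\Bigr)(z-1)^k\in\CC[[z-1]].
\]
We have
\begin{equation}\label{eq_rules}
\theta\widehat f=\widehat{tf},\qquad
z^j\widehat f=\sum_{k\geq0}I_\mu\Bigl(\binom{t+j}kf\Bigr)(z-1)^k,\qquad
\widehat1=\frac\ell{z-1}.
\end{equation}
The first rule follows from $t\binom tk=k\binom tk+(k+1)\binom t{k+1}$, the second from Vandermonde's identity, and the third from $\mu_1=1$ and Proposition~\ref{prop_volk}(d).

Set $F_i(z):=\sum_jr_{i,j}z^j$ and $f_q:=\sum_{i=1}^aF_i\,\widehat{e_{i,q}}$ for $0\leq q<a$. Using $[\theta]_nz^j=z^j[\theta+j]_n$ as operators and \eqref{eq_rules}, we see that the coefficient of $(z-1)^k$ in $[\theta]_nf_q$ is
\[
\frac1{k!}\sum_{i,j}r_{i,j}\,I_\mu\bigl([t+j]_n[t+j]_k\,e_{i,q}\bigr).
\]
By assumption, it vanishes for $n\leq k<3n$. So $[\theta]_nf_q$ is congruent modulo $(z-1)^{3n}$ to a polynomial of degree less than $n$.

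For $0\leq m<n$, the function $[\theta]_n(z^m\ell)$ is a non-zero multiple of $z^m$. Hence there is a polynomial $S_q$ of degree less than $n$ such that $[\theta]_n(f_q-S_q\ell)$ is divisible by $(z-1)^{3n}$. Since $[\theta]_n=z^n(\mathrm d/\mathrm dz)^n$, there is also a polynomial $T_q$ of degree less than $n$ with
\begin{equation}\label{eq_g}
g_q:=f_q-S_q\ell-T_q\equiv0\pmod{(z-1)^{4n}}.
\end{equation}

\smallskip
\emph{Step 2: a common differential system.} Consider the following system in the $3a$ unknowns $y_a,\dots,y_1,v_0,\dots,v_{a-1},u_0,\dots,u_{a-1}$:
\begin{equation}\label{eq_system}
(\theta+x)y_i=y_{i-1},\qquad\theta v_l=v_{l+1}+u_l,\qquad\theta u_l=u_{l+1},
\end{equation}
where $y_0:=v_0/(z-1)$ and $u_a:=v_a:=0$. It has the form required in Lemma~\ref{lem_Fuchs}. With the unknowns in the given order, $M_1$ is strictly upper triangular, and $M_0$ is upper triangular with diagonal entries $-x$ and $0$. So we may take $\kappa=\|x\|$. Define $\Pi$ by
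\[
\Pi U:=\sum_{i=1}^aF_iy_i-\sum_{l=0}^{a-1}(S_lv_l+T_lu_l).
\]

Fix $0\leq q<a$. Put $u_l:=\ell^{q-l}/(q-l)!$ for $l\leq q$ and $u_l:=0$ for $l>q$, and let
\[
v_l:=\ell u_l,\qquad y_i:=\sum_{l=0}^qu_l\,\widehat{e_{i,l}}\quad(0\leq i\leq a).
\]
This is a solution $U_q$ of \eqref{eq_system}. Indeed, Leibniz's rule gives $(t+x)e_{i,l}=e_{i-1,l}-e_{i,l-1}$, with $e_{i,-1}:=0$. Together with \eqref{eq_rules}, this yields $(\theta+x)y_i=y_{i-1}$. Moreover $y_0=u_0\widehat1=v_0/(z-1)$, and the remaining equations are clear.

As $y_0$ is holomorphic at $z=1$, the formal series $y_1,\dots,y_a$ converge near $1$. By \eqref{eq_g}, the function
\[
G_q:=\Pi U_q=\sum_{l=0}^qu_lg_l
\]
vanishes at $z=1$ to order at least $4n$.

\smallskip
\emph{Step 3: the functions $G_0,\dots,G_{a-1}$ are linearly independent over $\CC$.} Otherwise $\Pi U=0$ for a non-trivial linear combination $U$ of the $U_q$. Its component $v_0$ equals $\ell\varphi(\ell)$ for some non-zero polynomial $\varphi$. The identity $\Pi U=0$ persists under analytic continuation. Continuing $\nu$ times around $0$ replaces $\ell$ by $\ell+2\pi\ii\nu$. For a suitable $\nu$, we thus obtain a solution $U$ with $\Pi U=0$, whose components $u_l$ and $v_l$ are holomorphic at $1$, and with $v_0(1)\neq0$.

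Let $\widetilde U$ be the difference between the continuation of $U$ along a small loop around $1$ and $U$ itself. Then $\Pi\widetilde U=0$ and $\widetilde u_l=\widetilde v_l=0$ for all $l$. The function $(z^xy_1)'=z^{x-1}v_0/(z-1)$ has a non-zero residue at $1$, so $z^x\widetilde y_1$ is a non-zero constant. From $\theta(z^x\widetilde y_i)=z^x\widetilde y_{i-1}$, it follows that $z^x\widetilde y_i$ is a polynomial in $\ell$ of degree exactly $i-1$. Since $\ell$ is transcendental over $\CC(z)$, the relation $\sum_iF_i\widetilde y_i=0$ forces all $F_i$ to vanish. This contradicts the admissibility of $R$, and the independence follows.

\smallskip
We can now apply Lemma~\ref{lem_Fuchs} with $m=3a$, $b=a$ and $\Omega=4n$. It gives
\[
4an\leq3a(n+2\|x\|)+\tfrac92a^2.
\]
Hence $n\leq6\|x\|+\frac92a$, which contradicts \eqref{eq_n}.
\end{proof}

\begin{thebibliography}{Asa}

\bibitem[Asa]{Asa} T.~Asai, \emph{$p$-adic Hodge-theoretic multiple zeta values}, arXiv:2612.38008.

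\bibitem[BR]{BR} K.~Ball and T.~Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. \textbf{146} (2001), 193--207.

\bibitem[Bel]{Bel} P.~Bel, \emph{Fonctions $L$ $p$-adiques et irrationalit\'e}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 189--227.

\bibitem[BB]{BB} D.~Bertrand and F.~Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 181--192.

\bibitem[Beu]{Beu} F.~Beukers, \emph{Irrationality of some $p$-adic $L$-values}, Acta Math. Sin. (Engl. Ser.) \textbf{24} (2008), 663--686.

\bibitem[Cal]{Cal} F.~Calegari, \emph{Irrationality of certain $p$-adic periods for small $p$}, Int. Math. Res. Not. (2005), no.~20, 1235--1249.

\bibitem[Fis]{Fis} S.~Fischler, \emph{Linear independence of odd zeta values using Siegel's lemma}, arXiv:2109.10136.

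\bibitem[KP]{KP} M.~Kawashima and A.~Po\"els, \emph{A linear independence criterion for $p$-adic Hurwitz zeta values at odd integers}, arXiv:2610.15525.

\bibitem[LS]{LS} L.~Lai and J.~Sprang, \emph{Many $p$-adic odd zeta values are irrational}, arXiv:2306.10393.

\bibitem[Riv]{Riv} T.~Rivoal, \emph{La fonction z\^eta de Riemann prend une infinit\'e de valeurs irrationnelles aux entiers impairs}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000), 267--270.

\bibitem[Rob]{Rob} A.~M.~Robert, \emph{A course in $p$-adic analysis}, Graduate Texts in Mathematics, vol.~198, Springer, 2000.

\bibitem[Sch]{Sch} W.~H.~Schikhof, \emph{Ultrametric calculus}, Cambridge University Press, 1984.

\bibitem[Spr]{Spr} J.~Sprang, \emph{Linear independence result for $p$-adic $L$-values}, Duke Math. J. \textbf{169} (2020), 3439--3476.

\end{thebibliography}

\end{document}
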